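\documentclass{article}
\usepackage[a4paper,margin=2.3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{prop}{Proposition}[section]
\theoremstyle{definition}
\newtheorem{problem}{Problem}[section]
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cL}{\mathcal{L}}
\DeclareMathOperator{\sgn}{sgn}

\title{Classification and stability of the traveling waves of a two-phase Stefan problem with radiation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider the one-dimensional Stefan problem of Dematt\`e and Vel\'azquez, in which the solid conducts and radiates heat while the liquid is transparent. We classify its traveling waves for all values of the parameters. Each admissible speed, zero included, carries exactly one wave, and the temperature of the liquid at infinity selects exactly one speed. We also prove global existence without any restriction on the size of the data, and we show that the solid always expands linearly in time. If the latent heat exceeds an explicit threshold, every solution whose initial temperature has limits at $\pm\infty$ converges uniformly to a traveling wave followed by a self-similar layer. The proofs use weighted $L^1$ estimates and two-point maximum principles.
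\end{abstract}

\tableofcontents

\section{Introduction}
This paper deals with a free boundary problem introduced in \cite{DV1}. A liquid with temperature $T\geq T_M$ occupies the region $x<s(t)$ and a solid with $0\leq T\leq T_M$ occupies $x>s(t)$. Both phases conduct heat. The solid also emits and absorbs radiation, and the radiation which enters the liquid is lost. Once the radiative transfer equation has been solved, the model reads
\begin{equation}\label{syst}
\begin{cases}
\partial_tT=\kappa\partial_x^2T& x<s(t),\\
\partial_tT=\partial_x^2T-I_\alpha[T]& x>s(t),\\
T(t,s(t))=T_M,\quad T(0,\cdot)=T_0,\quad s(0)=0,\\
L\dot s(t)=\partial_xT(t,s(t)^+)-K\partial_xT(t,s(t)^-).
\end{cases}
\end{equation}
Here $\alpha,\kappa,K,L,T_M$ are positive constants and
\[
I_\alpha[T](t,x)=T^4(t,x)-\int_{s(t)}^\infty\alpha E(\alpha(x-\xi))T^4(t,\xi)\,d\xi,\qquad
E(z)=\frac{E_1(|z|)}2=\int_0^1\frac{e^{-|z|/\mu}}{2\mu}\,d\mu .
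\]
A \emph{traveling wave} with speed $c$ is a solution with $s(t)=-ct$ which depends only on $y=x+ct$. Its liquid part $T_1\geq T_M$ and its solid part $T_2\in[0,T_M]$ satisfy
\begin{equation}\label{wave}
\kappa T_1''=cT_1'\quad(y<0),\qquad T_1(0)=T_M,\qquad Lc=KT_1'(0)-T_2'(0),
\end{equation}
and $f=T_2$ solves
\begin{equation}\label{solid}
f''-cf'=f^4-\int_0^\infty\alpha E(\alpha(y-\eta))f^4(\eta)\,d\eta\quad(y>0),\qquad f(0)=T_M.
\end{equation}

\subsection{Summary of previous results}
For the classical Stefan problem we refer to \cite{Friedman,Meirmanov}. Dematt\`e and Vel\'azquez \cite{DV1} proved that \eqref{syst} is locally well posed, and globally so under an upper bound on the initial temperature of the liquid.

The work closest to ours is their second paper \cite{DV2}. Its main theorem gives traveling waves for $c$ in an interval $(0,c_{\max}]$, excludes $c<0$, and gives uniqueness when $T_M$ is small. The waves constructed there have a positive limit as $y\to\infty$, attained exponentially fast if $T_M$ is small. Three questions are left open in \cite[Problems 4.1--4.3]{DV2}:
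\begin{itemize}
\item uniqueness for general $T_M$;
\item uniqueness, and convergence to a positive limit, when $c=0$;
\item whether the temperature of the liquid at $-\infty$ determines exactly one speed.
\end{itemize}
Section 4 of \cite{DV2} also predicts, by a formal argument, that general solutions approach a traveling wave joined to the state at $+\infty$ by a self-similar profile.

For $c=0$, equation \eqref{solid} is a nonlinear Milne problem. Ghattassi, Huo and Masmoudi \cite{GHM} constructed solutions of such problems which converge exponentially to a non-negative constant. They proved uniqueness under a smallness condition, or locally under a spectral condition, and left the general case open. Bounded slabs were treated by Kelley \cite{Kelley}.

Several of our tools are classical. We use Kato's inequality \cite{Kato} and the accretivity in $L^1$ of radiative transfer \cite{Mercier,BGP}. We bound gradients by Kruzhkov's doubling of the space variable (see \cite{AC}). The identity in Lemma \ref{lem.flux} is a form of the flux and $K$-integrals of \cite{Chandra}. Log-convexity plays a role in Proposition \ref{prop.exist} similar to its role in Kaluza's theorem on renewal sequences \cite{Kaluza}.

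\subsection{Main results, plan of the paper and notation}
Our first theorem answers the three questions above. It holds for all values of the parameters.

\begin{theorem}\label{thm.waves}
\begin{enumerate}
\item[(i)] For every $c\geq0$, problem \eqref{solid} has exactly one bounded non-negative solution $f_c$. It has a limit $m_c>0$ as $y\to\infty$, and
\begin{equation}\label{bounds}
0<-f_c'(y)\leq\frac{T_M^4}{4\alpha}e^{-\alpha y},\qquad 0<T_M-m_c\leq\frac{m_c^4}{6\alpha^2}.
\end{equation}
The function $H(c)=-f_c'(0)$ is continuous and strictly decreasing on $[0,\infty)$.
\item[(ii)] Let $c_{\max}$ be the unique positive root of $H(c)=Lc$. A bounded traveling wave with speed $c\in\R$ exists if and only if $0<c\leq c_{\max}$, and it is then unique. It is given by $T_2=f_c$ and $T_1(y)=g_c(y):=T_{-\infty}-(T_{-\infty}-T_M)e^{cy/\kappa}$, where
\begin{equation}\label{speed}
H(c)=c\Big(L+\frac K\kappa(T_{-\infty}-T_M)\Big).
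\end{equation}
There is exactly one wave with $c=0$, namely $T_2=f_0$, $T_1(y)=T_M-H(0)y/K$.
\item[(iii)] The map $c\mapsto T_1(-\infty)$ is a decreasing homeomorphism from $[0,c_{\max}]$ onto $[T_M,\infty]$.
\end{enumerate}
\end{theorem}

We call $T_0$ \emph{admissible} if it is bounded and continuous, $T_0\geq T_M$ for $x\leq0$, $0\leq T_0\leq T_M$ for $x\geq0$, and $T_0'$ is bounded and uniformly continuous on each open half-line. Solutions are classical, in the sense made precise in Section \ref{sec.global}.

\begin{theorem}\label{thm.global}
For every admissible $T_0$, problem \eqref{syst} has a unique global solution. The functions $T$, $\partial_xT$ and $\dot s$ are bounded, and there are $c_1,C>0$ such that
\begin{equation}\label{linear}
s(t)-s(\tau)\leq C-c_1(t-\tau)\qquad\text{for }0\leq\tau\leq t.
\end{equation}
\end{theorem}

\begin{theorem}\label{thm.asympt}
Let $T_0$ be admissible with limits $T_{\pm\infty}$ at $\pm\infty$, and let $c\in(0,c_{\max}]$ be given by \eqref{speed}. Let $F$ be the unique bounded non-negative solution of
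\begin{equation}\label{selfsim}
-\frac z2F'=F''+\frac1{3\alpha^2}(F^4)'',\qquad F(-\infty)=m_c,\quad F(\infty)=T_\infty.
\end{equation}
\begin{enumerate}
\item[(i)] If $\dot s(t)$ has a limit as $t\to\infty$, then this limit is $-c$ and
\begin{equation}\label{conv}
\sup_{x\leq s(t)}\big|T(t,x)-g_c(x-s(t))\big|+\sup_{x\geq s(t)}\Big|T(t,x)-f_c(x-s(t))-F\Big(\frac x{\sqrt t}\Big)+m_c\Big|\longrightarrow0.
\end{equation}
\item[(ii)] The velocity $\dot s(t)$ does have a limit if
\begin{equation}\label{S}
(1+\theta)(T_M-m_c)<L,\qquad\text{where}\quad\theta=\frac{K(T_{-\infty}-T_M)}{\kappa L+K(T_{-\infty}-T_M)}\in[0,1).
\end{equation}
If moreover $|T_0-T_{-\infty}|+|T_0'|$ decays exponentially as $x\to-\infty$, then $\dot s(t)+c\to0$ and $s(t)+ct\to s_\infty\in\R$ exponentially fast.
\end{enumerate}
\end{theorem}

By \eqref{bounds}, condition \eqref{S} holds for \emph{all} data as soon as
\begin{equation}\label{Sexpl}
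L\geq\min\Big\{2T_M,\ \frac{T_M^4}{3\alpha^2}\Big\}.
\end{equation}
In this range Theorem \ref{thm.asympt} proves the picture predicted in \cite{DV2} for every finite $T_{-\infty}$, with no closeness to the wave assumed. There is one correction: the coefficient $1/\alpha^2$ in \cite[(4.1)]{DV2} has to be $1/(3\alpha^2)$, since $\frac12\int z^2E=\frac13$. We do not know whether $\dot s$ always converges when \eqref{S} fails.

Theorems \ref{thm.waves} and \ref{thm.global} are proved in Sections \ref{sec.waves} and \ref{sec.global}. Part (ii) of Theorem \ref{thm.asympt} is proved in Section \ref{sec.speed} and part (i) in Section \ref{sec.long}.

The substitution $T(t,x)=\alpha^{2/3}\tilde T(\alpha^2t,\alpha x)$, $s(t)=\alpha^{-1}\tilde s(\alpha^2t)$, $L=\alpha^{2/3}\tilde L$ reduces all statements to $\alpha=1$, which we assume from now on. We write $I=I_1$, $C_L=K/\kappa$, $a_\pm=\max\{\pm a,0\}$ and
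\[
\cK u(y)=\int_0^\infty E(y-\eta)u(\eta)\,d\eta,\qquad N(y)=\int_y^\infty E,\qquad Q(y)=\frac12\int_0^1\mu e^{-|y|/\mu}\,d\mu.
\]
Being a mixture of distinct exponentials, $E$ is decreasing and strictly log-convex on $(0,\infty)$. Direct computation gives $\int_\R E=1$, $N(y)\leq\frac12e^{-y}$ for $y\geq0$, and
\begin{equation}\label{kernels}
Q''=E-\delta_0,\qquad\int_\R Q=\frac13,\qquad Q(y)\leq\frac{e^{-|y|}}4,\qquad\int_\R E(z)\cosh(\eps z)\,dz\leq1+\eps^2\quad(0<\eps\leq\tfrac12).
\end{equation}
For $0<\eps\leq\frac12$ and $x_0\in\R$ we use the weight $\varphi(x)=1/\cosh(\eps(x-x_0))$. It satisfies $\varphi(x+z)+\varphi(x-z)\leq2\cosh(\eps z)\varphi(x)$, and
\begin{equation}\label{weight}
|\varphi'|\leq\eps\varphi,\qquad|\varphi''|\leq\eps^2\varphi,\qquad E*\varphi\leq(1+\eps^2)\varphi,\qquad\varphi\leq2e^{-\eps|x-x_0|},\qquad\int_\R\varphi=\frac\pi\eps.
\end{equation}
Constants $C$ may depend on the parameters and on $T_0$, but never on $t$ or $x_0$.

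\section{Classification of the traveling wave solutions}\label{sec.waves}
Let $\cL_cf=-f''+cf'+f^4-\cK f^4$. If $f$ is a bounded solution of $\cL_cf=0$, then $f''-cf'$ is bounded. By interpolation $f\in C_b^2([0,\infty))$, with bounds that are locally uniform in $c$.

\subsection{Comparison principle and uniqueness}
\begin{lemma}\label{lem.comp}
Let $c\geq0$ and let $f,g\in C_b^2([0,\infty))$ be non-negative. If $\cL_cf\leq\cL_cg$ and $f(0)\leq g(0)$, then $f\leq g$.
\end{lemma}
\begin{proof}
Let $w=(f-g)_+$ and $b=(f^4-g^4)_+$. Kato's inequality $w''\geq\mathbf 1_{\{f>g\}}(f-g)''$ and the positivity of $\cK$ give
\[
-w''+cw'+b-\cK b\leq0
\]
in the sense of measures on $(0,\infty)$. We integrate against $e^{-\eps y}$. Since $w(0)=0$ and $w'(0^+)\geq0$, the first two terms contribute at least $-\eps^2\int we^{-\eps y}$. The operator $\cK$ is symmetric, and by \eqref{kernels}
\[
\cK[e^{-\eps\,\cdot}](y)\leq(1+\eps^2)e^{-\eps y}-N(y).
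\]
Hence
\[
\int_0^\infty Nb\,dy\leq\eps^2\int_0^\infty(w+b)e^{-\eps y}\,dy\leq\eps\|w+b\|_\infty.
\]
Letting $\eps\to0$ we get $b=0$, because $N>0$.
\end{proof}

In particular, \eqref{solid} has at most one bounded non-negative solution.

\begin{remark}
Incoming radiation only adds a fixed source to the equation. Lemma \ref{lem.comp} therefore also shows, after rescaling $T$, that bounded non-negative solutions of the Milne problem of \cite{GHM} are unique for arbitrary bounded boundary data.
\end{remark}

\subsection{Existence, monotonicity and limit of the waves for $y>0$}
\begin{prop}\label{prop.exist}
For every $c\geq0$, problem \eqref{solid} has a non-increasing solution $f_c$ with $0\leq f_c\leq T_M$.
\end{prop}
\begin{proof}
For $n\geq1$ consider
\begin{equation}\label{trunc}
f''-cf'=f^4-\int_0^nE(y-\eta)f^4(\eta)\,d\eta\quad\text{in }(0,n),\qquad f(0)=T_M,\quad f(n)=0.
\end{equation}
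Let $M=4T_M^3$. On continuous functions with values in $[0,T_M]$, the map $G(f)=Mf-f^4+\int_0^nE(\cdot-\eta)f^4(\eta)\,d\eta$ preserves the order, and $0\leq G(f)\leq MT_M$. Starting from $f^{(0)}=0$, solve $(-\partial_y^2+c\partial_y+M)f^{(j+1)}=G(f^{(j)})$ with the boundary values of \eqref{trunc}. The iterates increase and stay in $[0,T_M]$, so they converge to a solution $f\in C^2([0,n])$.

We claim that $f$ is non-increasing. Let $B=f^4$ on $[0,n]$ and $B=0$ elsewhere. If the claim fails, then $B(b)-B(a)$ has a positive maximum over $0\leq a\leq b\leq n$. At a maximizing pair we have $0<a<b<n$, since $B(0)=\max B$ and $B(n)=0$. Moreover,
\[
B\geq B(a)\ \text{ on }[0,b],\qquad B\leq B(b)\ \text{ on }[a,\infty).
\]
Thus $f$ has a local minimum at $a$ and a local maximum at $b$. Write $E_a=E(a-\cdot)$ and $E_b=E(b-\cdot)$. Equation \eqref{trunc} yields $\int_\R E_a(B-B(a))\leq0\leq\int_\R E_b(B-B(b))$. With $r=E(b)/E(a)\in(0,1)$ we obtain
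\begin{equation}\label{twopoint}
\int_\R\Gamma\geq0,\qquad\text{where}\quad\Gamma=E_b\,(B-B(b))-rE_a\,(B-B(a)).
\end{equation}
By log-convexity, $E_b\geq rE_a$ on $(-\infty,0)$ and $E_b\leq rE_a$ on $(0,a)$. We consider four regions.
\begin{itemize}
\item On $(-\infty,0)$ we have $\Gamma=-E_bB(b)+rE_aB(a)<0$.
\item On $(0,a)$ we have $\Gamma\leq(E_b-rE_a)(B-B(a))\leq0$.
\item On $(a,b)$ both terms of $\Gamma$ are non-positive.
\item On $(b,\infty)$ we have $E_b\geq E_a$, so $\Gamma\leq(E_b-rE_a)(B-B(b))\leq0$.
\end{itemize}
This contradicts \eqref{twopoint} and proves the claim.

The solutions of \eqref{trunc} are bounded in $C^2$ uniformly in $n$. A subsequence converges in $C^1_{\rm loc}$, and by dominated convergence the limit solves \eqref{solid}.
\end{proof}

\begin{lemma}\label{lem.flux}
The limit $m_c=f_c(\infty)$ is positive and \eqref{bounds} holds.
\end{lemma}
\begin{proof}
Let $f=f_c$, $m=m_c$, $B=f^4\mathbf 1_{(0,\infty)}$ and $P=Q*B$. By \eqref{kernels}, the equation says that $f'-cf+P'$ is constant on $(0,\infty)$. As $y\to\infty$ we have $P\to m^4/3$ and $P'=Q'*B\to0$. So $f'$ has a limit, which must be zero. Therefore
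\[
-f'+c(f-m)=P'=T_M^4Q(y)+\int_0^\infty Q(y-\eta)(f^4)'(\eta)\,d\eta\leq T_M^4Q(y).
\]
This gives the upper bound for $-f'$. Since $P(0)\geq m^4/6$, an integration gives
\[
T_M-m\leq P(\infty)-P(0)\leq m^4/6.
\]
In particular $m>0$.

It remains to prove that $f'<0$. If $f'(0)=0$, then $f''(0)=T_M^4-\cK f^4(0)\geq T_M^4/2$, which contradicts $f\leq T_M$. Suppose that $f'(a)=0$ for some $a>0$. Note that $E*B\in C^1(0,\infty)$, so $f\in C^3(0,\infty)$. Since $f'\leq0$, we have $f''(a)=0$ and $f'''(a)\leq0$. The equation and its derivative then give $(E*B)(a)=B(a)$ and $(E*B)'(a)\geq0$. With $\gamma=-E'(a)/E(a)>0$ it follows that
\[
\int_\R(E'+\gamma E)(a-\eta)\,\big(B(\eta)-B(a)\big)\,d\eta\geq0.
\]
The integral converges because $B$ is Lipschitz near $a$. The first factor is positive for $\eta<0$ and for $\eta>a$, and negative for $0<\eta<a$. The second factor is negative for $\eta<0$, non-positive for $\eta>a$, and non-negative for $0<\eta<a$. The integral is thus negative, a contradiction.
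\end{proof}

\subsection{Dependence on the speed}
\begin{lemma}\label{lem.c}
The map $c\mapsto f_c$ is non-decreasing and continuous in the supremum norm. The function $H$ is continuous and strictly decreasing.
\end{lemma}
\begin{proof}
If $c<c'$, then $\cL_{c'}f_c=(c'-c)f_c'<0$, so $w=f_{c'}-f_c\geq0$ by Lemma \ref{lem.comp}. Moreover $w(0)=0$ and
\[
-w''+c'w'+4T_M^3w\geq(c'-c)|f_c'|>0.
\]
Hopf's lemma gives $w'(0)>0$, that is, $H(c')<H(c)$.

If $c_n\to c$, compactness and uniqueness show that $f_{c_n}\to f_c$ in $C^1_{\rm loc}([0,\infty))$. The convergence is uniform on $[0,\infty)$ by \eqref{bounds}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm.waves}]
Part (i) has been proved. For $c\leq0$, a bounded solution of $\kappa T_1''=cT_1'$ on $(-\infty,0)$ is constant, so \eqref{wave} forces $T_2'(0)=-Lc\geq0$. As $T_2\leq T_M$, this means $T_2'(0)=0$. Then $T_2''(0)\geq T_M^4/2$, which is impossible.

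For $c\geq0$ we must have $T_2=f_c$, and \eqref{wave} determines $T_1$. For $c>0$ we find $T_1=g_c$ together with \eqref{speed}, and $T_1\geq T_M$ holds exactly when $H(c)\geq Lc$. For $c=0$ we find the stated linear function. Finally, $H(c)/c$ decreases continuously and strictly from $\infty$ to $0$ on $(0,\infty)$. This gives (ii) and (iii).
\end{proof}

\section{Global well-posedness and expansion of the solid}\label{sec.global}
Let $T_1(t,y)$ and $T_2(t,y)$ denote $T(t,s(t)+y)$ for $y\leq0$ and $y\geq0$, respectively, and set
\[
\sigma=-\dot s,\qquad h(t)=-\partial_yT_2(t,0),\qquad\ell(t)=-K\partial_yT_1(t,0).
\]
Then \eqref{syst} becomes
\begin{equation}\label{moving}
\partial_tT_1+\sigma\partial_yT_1=\kappa\partial_y^2T_1,\qquad
\partial_tT_2+\sigma\partial_yT_2=\partial_y^2T_2-T_2^4+\cK T_2^4,\qquad L\sigma=h-\ell,
\end{equation}
with $T_i(t,0)=T_M$. By a solution we mean a pair which is continuous in time with values in $BUC^1$ (function and derivative bounded and uniformly continuous), and which is of class $C^{1,2}_{t,y}$ up to $y=0$ for $t>0$.

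Local existence is proved as in \cite{DV1}. We recall the argument, since our data are slightly more general. The Dirichlet heat semigroup of a half-line maps $L^\infty$ to $BUC^1$ with norm $O(t^{-1/2})$ as $t\to0$. The lower order terms in \eqref{moving} are locally Lipschitz from $BUC^1\times BUC^1$ to $L^\infty$. Duhamel's formula for $T_i-T_M$ therefore has a unique maximal solution, which continues as long as its $C^1$ norm stays bounded. For $t>0$ the functions $\partial_yT_i$ and $\sigma$ are H\"older continuous, so the solution is classical by Schauder theory \cite{LSU}.

We may run this argument with $T_2^4$ replaced by $\min\{(T_2)_+,T_M\}^4$. The radiative source is then non-positive where $T_2\geq T_M$ and non-negative where $T_2\leq0$. The maximum principle gives
\[
0\leq T_2\leq T_M\leq T_1\leq\sup T_0,\qquad h,\ell\geq0,
\]
so the truncation has no effect.

For constants $k$ and $\Theta$, the function
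\begin{equation}\label{zeta}
\zeta=-K\partial_xT-kC_L(\Theta-T)
\end{equation}
solves $\partial_t\zeta=\kappa\partial_x^2\zeta$ in the liquid. On the liquid side of the interface we have $\kappa\partial_x^2T=\sigma\partial_xT$ for $t>0$, and hence
\begin{equation}\label{zetabc}
\zeta=\ell-kC_L(\Theta-T_M),\qquad\kappa\partial_x\zeta=(\sigma-k)\ell\qquad\text{at }x=s(t).
\end{equation}

\subsection{A bound for the velocity}
\begin{lemma}\label{lem.apriori}
The fluxes $h$ and $\ell$ are bounded on the maximal interval of existence.
\end{lemma}
\begin{proof}
Fix $t_1$ in this interval. Let $\Theta=\sup T_0+1$, $D=C_L(\Theta-T_M)$ and $\vartheta=D/(L+D)<1$.

\emph{The liquid.} We claim that, on $[0,t_1]$,
\begin{equation}\label{ellbound}
\ell\leq\vartheta M_1\qquad\text{whenever}\quad M_1\geq\max_{[0,t_1]}h\ \text{ and }\ M_1\geq\kappa(L+D)\|T_0'\|_\infty.
\end{equation}
Take $k=M_1/(L+D)$ in \eqref{zeta}. Then $\zeta$ is bounded and $\zeta\leq0$ at $t=0$. If $\zeta$ were positive somewhere, its maximum would be attained on the interface at a positive time, with $\partial_x\zeta\geq0$ there. By \eqref{zetabc} we would have $\ell>kD$ and $\sigma\geq k$. Then $h=\ell+L\sigma>M_1$, which is false. Thus $\zeta\leq0$, and \eqref{ellbound} follows.

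\emph{The solid.} Now let $M_1=\max_{[0,t_1]}h$, and set
\[
M=\frac{1+\vartheta}2M_1,\qquad r_0=\frac{2T_M}M,\qquad\omega(r)=Mr-T_M^4r^2.
\]
Suppose that $M_1$ exceeds a sufficiently large constant, depending only on the data. Then \eqref{ellbound} applies, $\omega(r_0)>T_M$, and $\omega'>\max\{\vartheta M_1+1,\|T_0'\|_\infty\}$ on $[0,r_0]$.

The function $z=T_M-T_2$ takes values in $[0,T_M]$ and solves $z_t+\sigma z_y-z_{yy}=R$ with $|R|\leq T_M^4$. For small $\delta\in(0,1)$ consider
\[
\Psi=z(t,y_2)-z(t,y_1)-\omega(y_2-y_1)-\delta y_1,\qquad0\leq t\leq t_1,\quad0\leq y_1\leq y_2\leq y_1+r_0.
\]
Since $M<M_1$, the function $\Psi$ takes positive values with $y_1=0$. It therefore has a positive maximum, at which $t>0$ and $0<y_2-y_1<r_0$. At this point
\[
z_y(y_2)=\omega',\qquad z_{yy}(y_2)\leq-2T_M^4,\qquad z_t(y_2)\geq z_t(y_1).
\]
If $y_1>0$, then also $z_y(y_1)=\omega'-\delta$ and $z_{yy}(y_1)\geq2T_M^4$. Subtracting the equations at the two points gives $0\leq\delta|\sigma|-2T_M^4$, which is false for small $\delta$.

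If $y_1=0$, then $h\geq\omega'-\delta>\vartheta M_1$ and $0\leq z_t(y_2)\leq-T_M^4-\sigma\omega'$. Hence $\sigma<0$, so $\ell>h>\vartheta M_1$, contradicting \eqref{ellbound}.

Thus $h$ is bounded independently of $t_1$, and so is $\ell$ by \eqref{ellbound}.
\end{proof}

Now that $\sigma$ and $T$ are bounded, Duhamel's formula and Schauder estimates on time intervals of unit length show that the solution is global and that
\begin{equation}\label{regular}
\sup_{t\geq0}\|\partial_yT_i(t)\|_\infty+\sup_{t\geq1}\|\partial_y^2T_i(t)\|_\infty<\infty,\qquad i=1,2.
\end{equation}

\subsection{Linear expansion}
\begin{proof}[Proof of Theorem \ref{thm.global}]
Only \eqref{linear} remains to be shown. Let $e=L+C_L(T-T_M)$ in the liquid and $e=T-T_M$ in the solid.

We first bound the melting. For $\eps>0$ let $J(t)=\int_{-\infty}^{s(t)}e(t,x)\exp(\eps x)\,dx$. Two integrations by parts give
\[
J'=-h\exp(\eps s)+K\eps^2\int_{-\infty}^s(T-T_M)\exp(\eps x)\,dx\leq\kappa\eps^2J.
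\]
Also $L\exp(\eps s)\leq\eps J\leq(L+D)\exp(\eps s)$, with $D$ as in the previous proof. Choosing $\eps=(t-\tau)^{-1/2}$ we find a constant $C_0$ with
\begin{equation}\label{melt}
s(t)-s(\tau)\leq C_0\sqrt{t-\tau}\qquad\text{for }0\leq\tau\leq t.
\end{equation}

Next let $u=K(T-T_M)$ in the liquid and $u=T-T_M$ in the solid. By the Stefan condition and \eqref{weight},
\[
\frac d{dt}\int_\R e\varphi=\int_\R u\varphi''-\int_s^\infty I[T]\varphi
\leq C\eps-\int_s^\infty\!\!\int_{-\infty}^sT^4(t,x)E(x-\xi)\varphi(\xi)\,d\xi\,dx\leq C\eps-b\,\varphi(s(t)).
\]
Here $C$ and $b>0$ are independent of $t,\eps,x_0$. Indeed, by \eqref{regular} we have $T\geq T_M/2$ on an interval of fixed length next to the interface, and $\varphi(\xi)\geq e^{-|\xi-s|}\varphi(s)$.

Given $t_0\geq0$ and $\tau\geq4$, take $x_0=s(t_0)$ and $\eps=\tau^{-1/2}$. Since $|\int e\varphi|\leq C/\eps$, we get
\[
\int_{t_0}^{t_0+\tau}\varphi(s(t))\,dt\leq C\sqrt\tau.
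\]
If $s(t_0+\tau)>s(t_0)-\sqrt\tau$, then \eqref{melt} gives $|s(t)-x_0|\leq(C_0+1)\sqrt\tau$ on the whole interval. The integral is then at least $\tau/\cosh(C_0+1)$, which is impossible for large $\tau$. So there is a fixed $\tau$ such that $s(t_0+\tau)\leq s(t_0)-\sqrt\tau$ for all $t_0\geq0$. This and \eqref{melt} prove \eqref{linear}.
\end{proof}

\section{Convergence of the velocity of the interface}\label{sec.speed}
From now on $T_0$ has limits $T_{\pm\infty}$, and $A=\max\{\kappa,1+4(T_M+1)^3\}$. We estimate the distance to the wave in each phase and then balance the boundary terms. Differential inequalities are understood for almost every $t$.

\subsection{Weighted estimates in the two phases}
\begin{lemma}\label{lem.solid}
Let $Z$ be defined for $x\geq s(t)$ on some time interval, with $0\leq Z\leq T_M+1$ and with $Z_t,Z_x,Z_{xx}$ bounded and continuous. Let $r=Z_t-Z_{xx}+I[Z]$ and $X_\pm=\int_s^\infty(T-Z)_\pm\varphi\,dx$. Then
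\begin{equation}\label{Xest}
X_\pm'\leq A\eps^2X_\pm+\int_s^\infty r_\mp\varphi\,dx+\varphi(s)\,b_\pm(t),
\end{equation}
where $|b_\pm|\leq C(1+\|Z_x\|_\infty)$. If $Z=T_M$ on the interface, then $b_\pm=-\big(\partial_x(T-Z)(t,s^+)\big)_\pm$.
\end{lemma}
\begin{proof}
We treat the upper sign; the other is symmetric. Let $w=(T-Z)_+$ and $v=(T^4-Z^4)_+\leq4(T_M+1)^3w$. The function $X_+$ is continuous, and locally Lipschitz for $t>0$, with
\[
X_+'=\sigma w(s)\varphi(s)+\int_{\{T>Z\}}\big((T-Z)_{xx}-I[T]+I[Z]-r\big)\varphi\,dx.
\]
By Kato's inequality, the second derivative contributes at most
\[
-\varphi(s)w_x(s^+)+\varphi'(s)w(s)+\int_s^\infty w\varphi''\,dx.
\]
The non-local terms contribute at most $\int_s^\infty v\,(E*\varphi-\varphi)\leq\eps^2\int_s^\infty v\varphi$. This proves \eqref{Xest} with $b_+=-w_x(s^+)+(\sigma+\varphi'(s)/\varphi(s))w(s)$.
\end{proof}

For $Z=f_k(x-s(t))$ the residual is
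\begin{equation}\label{res}
r=(\sigma-k)f_k'(x-s(t)).
\end{equation}
Set $\Lambda_\eps=\int_0^\infty|f_k'|e^{\eps y}\,dy$. By \eqref{bounds}, $\Lambda_\eps\to T_M-m_k$ as $\eps\to0$. Adding the two inequalities \eqref{Xest}, we see that $X=\int_s^\infty|T-f_k(x-s)|\varphi\,dx$ satisfies
\begin{equation}\label{X}
X'\leq A\eps^2X+\varphi(s)\big(\Lambda_\eps|\sigma-k|-|h-H(k)|\big).
\end{equation}

In the liquid we fix $k>0$ and use the function $\zeta$ of \eqref{zeta} with $\Theta=T_{-\infty}$. Since $T_0'$ is uniformly continuous and $T_0$ has a limit, $\zeta(0,x)\to0$ as $x\to-\infty$. Extend $\zeta(0,\cdot)$ continuously to $\R$ so that it vanishes for $x\geq1$. Let $\bar\zeta$ be the bounded solution of $\partial_t\bar\zeta=\kappa\partial_x^2\bar\zeta$ on $\R$ with this initial value. Then
\[
\rho(t):=\sup_{x\leq s(t)}\big(|\bar\zeta|+|\partial_x\bar\zeta|\big)\longrightarrow0\qquad\text{as }t\to\infty.
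\]
If $\zeta(0,\cdot)$ decays exponentially, then $|\bar\zeta|+|\partial_x\bar\zeta|\leq Ce^{\nu x+\kappa\nu^2t}$ for $t\geq1$ and all small $\nu>0$. In that case $\rho$ decays exponentially, by \eqref{linear}.

The difference $\tilde\zeta=\zeta-\bar\zeta$ is bounded and vanishes at $t=0$. Comparison with a multiple of $e^{x+\kappa t}$ gives, for each fixed $t$,
\begin{equation}\label{tail}
|\tilde\zeta(t,x)|\leq C(t)\,e^x\qquad\text{for }x\leq s(t).
\end{equation}
We write $\ell_k=kC_L(T_{-\infty}-T_M)$ and $q(t)=\tilde\zeta(t,s(t))$. By \eqref{zetabc}, $|q-(\ell-\ell_k)|\leq\rho$.

\begin{lemma}\label{lem.liquid}
For $t\geq1$, the function $Y=\int_{-\infty}^s|\tilde\zeta|\varphi\,dx$ satisfies
\begin{equation}\label{Y}
Y'\leq A\eps^2Y+\varphi(s)\big(\ell_k(\sigma-k)\sgn q-(k-\kappa\eps)|q|+C\rho\big),
\end{equation}
with the convention $\sgn0=0$.
\end{lemma}
\begin{proof}
Replace $|\tilde\zeta|$ by $(\tilde\zeta^2+\delta^2)^{1/2}$ and use the heat equation on $x<s(t)-\eta$. Integrate by parts twice, and let first $\eta\to0$ and then $\delta\to0$. This is allowed because $\tilde\zeta$ and $\partial_x\tilde\zeta$ are bounded and continuous up to the interface. We obtain
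\[
Y'\leq\kappa\eps^2Y+\varphi(s)\big(\sgn q\,(\kappa\partial_x\tilde\zeta-\sigma\tilde\zeta)(t,s)+\kappa\eps|q|\big).
\]
By \eqref{zetabc}, on the interface
\[
\kappa\partial_x\zeta-\sigma\zeta=(\sigma-k)\ell-\sigma(\ell-\ell_k)=\ell_k(\sigma-k)-k(\ell-\ell_k).
\]
Passing from $\zeta$ to $\tilde\zeta$ changes this by $O(\rho)$, which gives \eqref{Y}.
\end{proof}

The next lemma converts the motion of the interface into decay.

\begin{lemma}\label{lem.decay}
Let $W$ be a linear combination of $X$ and $Y$ with fixed non-negative coefficients. Fix $\eps$ with $A\eps\leq c_1/2$ and put $\nu=\eps c_1/2$. Suppose that, for all $x_0$ and $t\geq1$,
\[
W'\leq A\eps^2W+\varphi(s(t))\,p(t),
\]
where $p\geq0$ is bounded and independent of $x_0$. Let $W_*(t)$ be the value of $W(t)$ for $x_0=s(t)$. Then
\[
W_*(t)\leq Ce^{-\nu t}+C\int_1^te^{-\nu(t-\tau)}p(\tau)\,d\tau.
\]
\end{lemma}
\begin{proof}
Fix $t$ and take $x_0=s(t)$, so that $\varphi(x)\leq2e^{-\eps(x-s(t))}$. By \eqref{linear}, $\varphi(s(\tau))\leq Ce^{-2\nu(t-\tau)}$ for $\tau\leq t$. By \eqref{linear} and \eqref{tail}, $W(1)\leq Ce^{-2\nu t}$. Since $A\eps^2\leq\nu$, Gronwall's inequality concludes the proof.
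\end{proof}

Define $X_*$ and $Y_*$ in the same way as $W_*$. These are bounded, and interpolation on unit intervals with \eqref{regular} gives, for $t\geq1$,
\begin{equation}\label{interp}
|h-H(k)|\leq CX_*^{1/3},\qquad|q|\leq CY_*^{1/2}.
\end{equation}

\subsection{Balance of the boundary terms}
\begin{proof}[Proof of Theorem \ref{thm.asympt}(ii)]
Take $k=c$ and write $H=H(c)$ and $\Lambda=T_M-m_c$. By \eqref{speed}, $H=Lc+\ell_c$ and $\theta=\ell_c/H$. The Stefan condition gives
\begin{equation}\label{stefdiff}
L(\sigma-c)=(h-H)-q+O(\rho).
\end{equation}
Inserting this in \eqref{X} and \eqref{Y}, we get
\begin{align*}
X'&\leq A\eps^2X+\varphi(s)\Big[\Big(\frac{\Lambda_\eps}L-1\Big)|h-H|+\frac{\Lambda_\eps}L|q|+C\rho\Big],\\
\frac LHY'&\leq A\eps^2\frac LHY+\varphi(s)\Big[\theta|h-H|-\Big(1-\frac{\kappa L\eps}H\Big)|q|+C\rho\Big].
\end{align*}
By \eqref{S} we can choose $\beta>\Lambda/L$ with $\Lambda/L+\beta\theta<1$. Let $W=X+\beta LY/H$. For small $\eps$, the coefficients of both $|h-H|$ and $|q|$ in the resulting inequality for $W$ are negative. Hence
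\[
W'\leq A\eps^2W+C\varphi(s)\rho.
\]
Lemma \ref{lem.decay} shows that $W_*\to0$. Then \eqref{interp} and \eqref{stefdiff} give $\sigma\to c$. If $\rho$ decays exponentially, so do $W_*$ and $\sigma-c$. Integrating in time gives the assertion about $s(t)+ct$.
\end{proof}

\section{Long time asymptotics for arbitrary finite values of $T(\pm\infty)$}\label{sec.long}
We now prove Theorem \ref{thm.asympt}(i). We assume only that $\sigma(t)\to k$; condition \eqref{S} is not used. By \eqref{linear}, $k>0$. We will repeatedly use the following fact. If $Z$ has a bounded gradient, then \eqref{regular} implies
\begin{equation}\label{point}
(T-Z)_\pm(t,x_0)\leq C\big(X_\pm(t)^{1/2}+X_\pm(t)\big)\qquad\text{for }x_0\geq s(t),
\end{equation}
with $C$ independent of $\eps$.

\subsection{The traveling wave region and the far field}
\begin{lemma}\label{lem.outer}
As $t\to\infty$,
\[
\sup_{s(t)\leq x\leq-t^{5/8}}|T(t,x)-f_k(x-s(t))|+\sup_{x\geq t^{5/8}}|T(t,x)-T_\infty|\longrightarrow0.
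\]
\end{lemma}
\begin{proof}
Given a large final time $t$, we take $\eps=t^{-1/2}$. The Gronwall factor coming from \eqref{Xest} is then at most $e^A$.

Let $0<\delta<\min\{k,1\}$, and choose $t_\delta$ such that $|\sigma-k|\leq\delta$ after time $t_\delta$. For $Z=f_{k\pm\delta}(x-s)$ we have $r_\mp=0$ by \eqref{res}, and $b_\pm\leq0$. So for $x_0\leq-t^{5/8}$,
\[
X_\pm(t)\leq e^AX_\pm(t_\delta)\leq C\int_{s(t_\delta)}^\infty\varphi\leq C_\delta\sqrt t\,e^{-t^{1/8}}.
\]
By \eqref{point}, $f_{k-\delta}(x-s)-o(1)\leq T\leq f_{k+\delta}(x-s)+o(1)$ uniformly in the first region. Letting $\delta\to0$ and using Lemma \ref{lem.c} gives the first assertion.

For the second, take the constants $Z=(T_\infty\pm\delta)_+$, for which $r=Z^4N(x-s)$. At time zero $(T_0-Z)_\pm$ has bounded support, and $s$ is bounded above. So for $x_0\geq t^{5/8}$,
\[
X_\pm(t)\leq e^AX_\pm(0)+C\int_0^t\varphi(s(\tau))\,d\tau\leq C_\delta\,t\,e^{-t^{1/8}}.
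\]
We conclude again by \eqref{point}.
\end{proof}

\begin{lemma}\label{lem.ident}
We have $k=c$, and $T_1(t,\cdot)\to g_c$ uniformly.
\end{lemma}
\begin{proof}
Lemma \ref{lem.outer} and \eqref{regular} give $h\to H(k)$. For small $\eps$, inequality \eqref{Y} allows us to apply Lemma \ref{lem.decay} to $W=Y$, with $p=\ell_k|\sigma-k|+C\rho\to0$. By \eqref{interp} we get $q\to0$, that is, $\ell\to\ell_k$. The Stefan condition yields $Lk=H(k)-\ell_k$. This is \eqref{speed}, so $k=c$.

For any fixed $t_1$, the maximum principle bounds $|\tilde\zeta|$ at later times by $\sup_{\tau\geq t_1}|q(\tau)|$ plus the heat evolution on $\R$ of $|\tilde\zeta(t_1,\cdot)|\mathbf 1_{\{x<s(t_1)\}}$. This last function is integrable by \eqref{tail}. Hence $\tilde\zeta\to0$ uniformly in the liquid, and so does $\zeta$.

The difference $w=T_1-g_c$ solves $-K\partial_yw+cC_Lw=\zeta$ with $w(t,0)=0$. Therefore
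\[
|w(t,y)|=\frac1K\Big|\int_y^0e^{c(y-\eta)/\kappa}\zeta(t,s(t)+\eta)\,d\eta\Big|\leq\frac\kappa{cK}\sup|\zeta(t,\cdot)|\longrightarrow0.\qedhere
\]
\end{proof}

\subsection{The self-similar layer}
We use the following standard facts about the uniformly parabolic equation
\begin{equation}\label{rosseland}
U_t=\big(U+\tfrac13U^4\big)_{xx}\qquad\text{on }(0,\infty)\times\R
\end{equation}
(see \cite{LSU,Vazquez}). Every bounded $U_0\geq0$ gives rise to a unique bounded non-negative solution attaining $U_0$ in $L^1_{\rm loc}$. It is smooth for $t>0$ and satisfies $U\leq\sup U_0$. Its gradient at $t=1$ is bounded in terms of $\sup U_0$. If $U_0$ has bounded derivatives of all orders, so does $U$ on $[0,1]\times\R$. Finally, for two solutions, Kato's inequality gives
\begin{equation}\label{L1}
\int_\R\frac{|U-V|(1,x)}{\cosh(x-x_0)}\,dx\leq C\int_\R\frac{|U_0-V_0|(x)}{\cosh(x-x_0)}\,dx,
\end{equation}
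with $C$ depending only on the bounds for the data.

Let $U_0=m_c$ for $x<0$ and $U_0=T_\infty$ for $x>0$. By uniqueness the solution has the form $F(x/\sqrt t)$. Comparing it with constants in \eqref{L1} shows that $F$ has the limits required in \eqref{selfsim}. Conversely, any bounded non-negative solution of \eqref{selfsim} produces a solution of \eqref{rosseland} with these data. So $F$ exists and is unique.

\begin{lemma}\label{lem.layer}
As $t\to\infty$, $\ \sup_{x\geq-t^{5/8}}|T(t,x)-F(x/\sqrt t)|\to0$.
\end{lemma}
\begin{proof}
Fix $\delta\in(0,1)$. Choose smooth functions $U_0^\pm$, monotone on each half-line, such that
\[
U_0^\pm=(m_c\pm\delta)_+\ \text{ for }x\leq-2\delta,\qquad U_0^\pm=(T_\infty\pm\delta)_+\ \text{ for }x\geq2\delta,
\]
and $U_0^+=T_M+\delta$, $U_0^-=0$ for $|x|\leq\delta$. Let $U^\pm$ be the corresponding solutions of \eqref{rosseland}. By \eqref{L1} and the gradient bound,
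\begin{equation}\label{UF}
\|U^\pm(1,\cdot)-F\|_\infty\leq C\sqrt\delta.
\end{equation}

Given a large $t$, put $\lambda=\sqrt t$, $t_1=\lambda^{3/2}$ and $\eps=1/\lambda$, and let $x_0\geq-t^{5/8}=-\lambda^{5/4}$. We apply Lemma \ref{lem.solid} on $[t_1,t]$ to
\[
Z(\tau,x)=U^\pm\Big(\frac{\tau-t_1}{\lambda^2},\frac x\lambda\Big).
\]
There are three error terms.

\emph{The residual.} By \eqref{rosseland},
\[
r=\Big(\frac13(Z^4)_{xx}+Z^4-E*Z^4\Big)+\int_{-\infty}^sE(x-\xi)Z^4(\tau,\xi)\,d\xi.
\]
The kernel $E$ is even, has second moment $\frac23$ and has a finite fourth moment. Taylor's formula therefore gives $|r|\leq C_\delta\lambda^{-4}+CN(x-s)$. Hence $\int_s^\infty|r|\varphi\leq C_\delta\lambda^{-3}+C\varphi(s)$.

\emph{The boundary term.} For $\tau\geq t_1$, \eqref{linear} gives
\[
\varphi(s(\tau))\leq C\exp\big(\lambda^{1/4}-c_1\lambda^{1/2}\big).
\]

\emph{The initial term.} For large $\lambda$ we have $t_1^{5/8}=\lambda^{15/16}\leq\delta\lambda$. Lemma \ref{lem.outer} at time $t_1$, together with $0\leq T\leq T_M$, shows that
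\[
U_0^-(x/\lambda)\leq T(t_1,x)\leq U_0^+(x/\lambda)\qquad\text{for }x\geq s(t_1)/2.
\]
Thus $X_\pm(t_1)\leq C\int_{-\infty}^{s(t_1)/2}\varphi\leq C\lambda\exp(\lambda^{1/4}-c_1\lambda^{1/2}/2)$.

The time interval has length at most $\lambda^2$. So \eqref{Xest} yields
\[
X_\pm(t)\leq C_\delta\Big(\lambda^{-1}+\lambda^2\exp\big(\lambda^{1/4}-c_1\lambda^{1/2}/2\big)\Big)\longrightarrow0,
\]
uniformly in $x_0\geq-t^{5/8}$. Moreover $Z(t,x)=U^\pm(1,x/\lambda)+O_\delta(\lambda^{-1/2})$. By \eqref{point} and \eqref{UF}, the upper limit of the supremum in the statement is at most $C\sqrt\delta$. Since $\delta$ is arbitrary, the lemma follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm.asympt}(i)]
Lemma \ref{lem.ident} identifies the speed and treats the liquid. For $s(t)\leq x\leq-t^{5/8}$ we have $F(x/\sqrt t)\to m_c$ uniformly, and Lemma \ref{lem.outer} applies. For $x\geq-t^{5/8}$ we have $f_c(x-s(t))\to m_c$ uniformly, and Lemma \ref{lem.layer} applies. This proves \eqref{conv}.
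\end{proof}

Condition \eqref{S} entered only through the choice of $\beta$ in Section \ref{sec.speed}. For the remaining parameters, Theorems \ref{thm.global} and \ref{thm.asympt}(i) show that \eqref{conv} can fail only if the bounded velocity $\dot s$ oscillates forever. We have not been able to exclude this.

\begin{problem}
Does $\dot s(t)$ converge as $t\to\infty$ when \eqref{S} does not hold?
\end{problem}

\begin{thebibliography}{99}
\bibitem{AC} B.~Andrews and J.~Clutterbuck, \emph{Lipschitz bounds for solutions of quasilinear parabolic equations in one space variable}, J. Differential Equations 246 (2009), 4268--4283.
\bibitem{BGP} C.~Bardos, F.~Golse and B.~Perthame, \emph{The Rosseland approximation for the radiative transfer equations}, Comm. Pure Appl. Math. 40 (1987), 691--721.
\bibitem{Chandra} S.~Chandrasekhar, \emph{Radiative Transfer}, Dover, 1960.
\bibitem{DV1} E.~Dematt\`e and J.~J.~L.~Vel\'azquez, \emph{Well-posedness for a two-phase Stefan problem with radiation}, arXiv:2505.24602 (2025).
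\bibitem{DV2} E.~Dematt\`e and J.~J.~L.~Vel\'azquez, \emph{Traveling waves for a two-phase Stefan problem with radiation}, arXiv:2506.01821 (2025).
\bibitem{Friedman} A.~Friedman, \emph{Partial Differential Equations of Parabolic Type}, Prentice-Hall, 1964.
\bibitem{GHM} M.~Ghattassi, X.~Huo and N.~Masmoudi, \emph{Stability of the nonlinear Milne problem for radiative heat transfer system}, Arch. Ration. Mech. Anal. 247 (2023); arXiv:2207.10769.
\bibitem{Kaluza} T.~Kaluza, \emph{\"Uber die Koeffizienten reziproker Potenzreihen}, Math. Z. 28 (1928), 161--170.
\bibitem{Kato} T.~Kato, \emph{Schr\"odinger operators with singular potentials}, Israel J. Math. 13 (1972), 135--148.
\bibitem{Kelley} C.~T.~Kelley, \emph{Existence and uniqueness of solutions of nonlinear systems of conductive-radiative heat transfer equations}, Transport Theory Statist. Phys. 25 (1996), 249--260.
\bibitem{LSU} O.~A.~Ladyzhenskaya, V.~A.~Solonnikov and N.~N.~Ural'tseva, \emph{Linear and Quasi-linear Equations of Parabolic Type}, American Mathematical Society, 1968.
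\bibitem{Meirmanov} A.~M.~Meirmanov, \emph{The Stefan Problem}, de Gruyter, 1992.
\bibitem{Mercier} B.~Mercier, \emph{Application of accretive operators theory to the radiative transfer equations}, SIAM J. Math. Anal. 18 (1987), 393--408.
\bibitem{Vazquez} J.~L.~V\'azquez, \emph{The Porous Medium Equation: Mathematical Theory}, Oxford University Press, 2007.
\end{thebibliography}
\end{document}
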